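\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Real}{Re}

\title{A Quantitative Characterization of Passive Unitary Normalizable (PUN) States without the Gaussian Assumption}
\author{Claude}
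\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
John, Mishra and Guha proved that a Gaussian state can be turned into a product of thermal states by a passive unitary exactly when it is gauge-invariant. We remove the Gaussian assumption from this characterization and determine how fast gauge symmetry forces its conclusion. Consider any state of $k$ copies of an $n$-mode system that is invariant under all interferometers mixing the copies. We show that its marginal on $m$ copies is within trace distance $O\big(\frac{mn}{k}(1+\frac{n^2}{k})\big)$ of a mixture of tensor powers of passive unitary normalizable (PUN) Gaussian states. No energy bound is needed. We also construct invariant states for which the distance is $\Omega(\min\{1,mn/k\})$. The optimal error is therefore of order $\min\{1,mn/k\}$ whenever $k\ge n^2$ or $m\ge n$. The best earlier bound known to us, from Leverrier's Gaussian de Finetti theorem, is of order $mn^2/k$. Our result improves it by a factor of order $n$, and is optimal, throughout the range in which that bound is nontrivial. The upper bound also holds for displaced states. For $m<n$ and $mn<k<n^2$ our two bounds do not match.
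\end{abstract}

\tableofcontents

\section{Introduction}

Thermal light sent through beam splitters and phase shifters gives some of the simplest multimode states of quantum optics \cite{Weedbrook}. John, Mishra and Guha \cite{JMG} call these states \emph{passive unitary normalizable} (PUN). Their main theorem says that the following are equivalent for a mean-zero \emph{Gaussian} state:
\begin{enumerate}
\item the state is PUN;
\item its covariance matrix commutes with the symplectic matrix $J$;
\item $A=0$ in the $(A,\Lambda)$-parametrization of \cite{JP};
\item it is gauge-invariant.
\end{enumerate}
For Gaussian states, the last condition amounts to invariance under a global phase.

The Gaussian assumption carries much of the weight here. A one-photon state is also invariant under a global phase, yet it is far from every mixture of PUN states. PUN states have a larger symmetry, however. If $\tau$ is PUN, then $\tau^{\otimes k}$ is unchanged by every interferometer $u\in U(k)$ that mixes the copies, and the global phase is the case $k=1$. One can therefore ask how large $k$ must be for this symmetry alone to force the PUN form.

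This is a de Finetti problem. Its classical versions were studied by Diaconis and Freedman \cite{DF} and by Diaconis, Eaton and Lauritzen \cite{DEL}. Leverrier and Cerf \cite{LC} solved the one-mode quantum case, with error $O(m/k)$ for a marginal on $m$ copies. For $n$ modes, Leverrier \cite{Lev} purified the state and used $SU(n,n)$ coherent states, which gives the bound $3mn^2/(2(k-2n))$. Related theorems cover exchangeable states that are assumed Gaussian \cite{KW} and fermionic systems \cite{STT,BSS}. For permutation symmetry in finite dimension, Jeronimo, Wu and Xu \cite{JWX} recently improved the dimension dependence in \cite{CKMR} by a square root, which is optimal. Their theorem does not apply directly here, because one copy is infinite-dimensional and the approximating states must be Gaussian.

The aim of this paper is to find the correct dependence on the number of modes. It turns out to be linear.

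\subsection{Notations and background}

\textbf{Matrices:} Inner products are antilinear in the first argument, and $\|\cdot\|$ denotes the operator norm or the Hilbert space norm. A \emph{contraction} is a linear map of norm at most one. A standard complex Gaussian vector or matrix has independent circular entries with $\E|g|^2=1$. We write $\one_k\in\C^k$ for the all-ones vector.

\textbf{Fock space:} $\Gamma(\C^d)$ is the boson Fock space, with annihilation operators $b_1,\dots,b_d$ and number operator $N$. We write $e(z)$ for the exponential vector, so that $\|e(z)\|^2=e^{|z|^2}$. The Weyl operator is $W(\alpha)$, and $\ket{\alpha}=W(\alpha)\ket0$ is the coherent state. The second quantization of a contraction $T$ is defined by $\Gamma(T)e(z)=e(Tz)$. We identify $\Gamma(\C^n)^{\otimes k}$ with $\Gamma(\C^n\otimes\C^k)$. Its coherent states are labelled by $n\times k$ matrices $X$, with one column per copy, and $I_n\otimes B$ acts on labels by $X\mapsto XB^T$.

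\textbf{Trace distance:} We put $\dist(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. If $\mathcal C$ is a convex set of states, the Hahn--Banach theorem gives
\begin{equation}\label{eq:dual}
\dist(\rho,\mathcal C)=\sup_{0\le M\le I}\Big(\Tr M\rho-\sup_{\sigma\in\mathcal C}\Tr M\sigma\Big).
\end{equation}

\textbf{Howe duality:} Let $S_\lambda(\C^k)$ be the irreducible polynomial representation of $U(k)$ with Young diagram $\lambda$. Then
\begin{equation}\label{eq:howe}
\Gamma(\C^n\otimes\C^k)=\bigoplus_{\lambda}S_\lambda(\C^n)\otimes S_\lambda(\C^k),
\end{equation}
where $\lambda$ has at most $\min\{n,k\}$ rows. The decomposition is compatible with inclusions $\C^{k'}\subset\C^k$ \cite{Howe}. It has also been used for passive Gaussian states in \cite{MGCFL}.

\subsection{Discussion of the main result}

A state $\rho$ on $\Gamma(\C^n)^{\otimes k}$ is called \emph{$U(k)$-invariant} if it commutes with $\Gamma(I_n\otimes u)$ for all $u\in U(k)$. Let $\rho^{(m)}$ be its marginal on the first $m$ copies. Let $\cP_{n,m}$ be the set of mixtures $\int\tau^{\otimes m}\,d\nu(\tau)$ of $n$-mode PUN Gaussian states $\tau$. Define
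\[
\varepsilon(n,m,k)=\sup\big\{\dist(\rho^{(m)},\cP_{n,m}):\rho\text{ is }U(k)\text{-invariant}\big\}.
\]
To allow displacements, replace $U(k)$ by $U_0(k)=\{u\in U(k):u\one_k=\one_k\}$, and replace PUN states by displaced PUN states. We call the resulting set and error $\cP^0_{n,m}$ and $\varepsilon_0(n,m,k)$.

\begin{framed}
\begin{thm}\label{thm:main}
For all $n\ge1$ and $1\le m\le k$,
\[
\frac1{3240}\min\Big\{1,\frac{mn}{k}\Big\}\ \le\ \varepsilon(n,m,k)\ \le\ 1700\,\frac{mn}{k}\Big(1+\frac{n^2}{k}\Big).
\]
In particular, $\varepsilon(n,m,k)=\Theta(\min\{1,mn/k\})$ whenever $k\ge n^2$ or $m\ge n$. The upper bound also holds for $\varepsilon_0(n,m,k)$, with another universal constant.
\end{thm}
\end{framed}

For the case $m\ge n$, note that $n^2/k\le mn/k$ and that $\varepsilon\le1$. The constants have not been optimized.

Leverrier's bound is nontrivial only when $k\gtrsim mn^2$, and in all of that range Theorem~\ref{thm:main} gives the exact order. The theorem also reaches far smaller $k$. Accuracy $\epsilon$ is attained with
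\[
k=O\big(mn/\epsilon+n^{3/2}\sqrt{m/\epsilon}\,\big)
\]
copies, in place of $O(mn^2/\epsilon)$. For $m=n$, the necessary and sufficient number of copies is $\Theta(n^2/\epsilon)$ for small $\epsilon$, in place of $O(n^3/\epsilon)$.

The proof of the upper bound has three steps.
\begin{enumerate}
\item Every invariant state arises from a state of only $n^2$ modes through a random isometry. Its marginal is therefore the output of a random lossy interferometer.
\item Such an interferometer cannot distinguish its input from a classical state, up to an error governed by the \emph{square root} of the number of input modes (Theorem~\ref{thm:loss}). The leading term depends on the second moment of the random transmissivity, which is of order $m/k$. The largest transmissivity, which is of order $(m+n)/k$, enters only in a correction.
\item On a coherent input, the output is close to a tensor power of a PUN state, because a block of a Haar unitary is close to a Gaussian matrix.
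\end{enumerate}
The argmax method in the second step is due to Jeronimo, Wu and Xu \cite{JWX}, and so is the idea of combining it with a symmetry test. Lemma~\ref{lem:argmax} adapts their argument to Fock space. The reduction to a random interferometer and the second-moment estimate of Lemma~\ref{lem:test} are what make it effective for this problem. The lower bound uses rectangular Young diagrams, as in \cite{CKMR}, with a witness designed for PUN states.

\subsection{Classification of gauge-invariant states}

Let $\mathcal E_k$ be the set of one-copy marginals of $U(k)$-invariant states. Then
\[
\{\text{PUN states}\}\subset\cP_{n,1}\subset\dots\subset\mathcal E_3\subset\mathcal E_2\subset\mathcal E_1,
\]
and $\mathcal E_1$ consists of all phase-invariant states. The theorem of \cite{JMG} says that all these classes contain the same Gaussian states. Theorem~\ref{thm:main} describes the chain among all states: for $k\ge n^2$, the largest distance from a state of $\mathcal E_k$ to $\cP_{n,1}$ is of order $n/k$. Corollary~\ref{cor:exact} gives the limiting statement and recovers the Gaussian case.

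\section{Preliminaries}

\subsection{PUN Gaussian states}

The $n$-mode PUN states are $\tau_\Lambda=\det(I-\Lambda)\,\Gamma(\Lambda)$, where $0\le\Lambda<I$. These are the mean-zero Gaussian states with parameters $(0,\Lambda)$. Diagonalizing $\Lambda$ and using the $p$-function of a one-mode thermal state gives
\begin{equation}\label{eq:pfun}
\tau_\Lambda=\E\,\proj{Xg},\qquad XX^\dagger=\Lambda(I-\Lambda)^{-1},
\end{equation}
where $g\in\C^n$ is standard complex Gaussian. Every $n\times n$ matrix $X$ occurs for some $\Lambda$. The displaced PUN states are $\E\,\proj{\mu+Xg}$ with $\mu\in\C^n$.

\subsection{Lossy interferometers}

\begin{defn}
Let $T:\C^d\to\C^{d'}$ be a contraction, and let $\widehat Tz=Tz\oplus(I-T^\dagger T)^{1/2}z$ be its isometric dilation. The channel $\cL_T$ applies $\Gamma(\widehat T)$ and traces out the second factor, which we call the environment.
\end{defn}

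This channel is determined by $\cL_T(\proj\alpha)=\proj{T\alpha}$. Hence $\cL_{T'}\cL_T=\cL_{T'T}$, and $\cL_T$ turns a displacement by $\alpha$ into a displacement by $T\alpha$. For a random contraction $T$, define
\[
\theta(T)=\big\|\E\,(T^\dagger T)\otimes(T^\dagger T)\big\|^{1/2}.
\]
Testing on vectors $z\otimes z$ and using Jensen's inequality shows that $\|\E\,T^\dagger T\|\le\theta(T)$.

For a unit vector $v\in\Dom N$, put
\begin{equation}\label{eq:Delta}
\Delta(v)=\langle v,Nv\rangle-\sum_{e=1}^d|\langle v,b_ev\rangle|^2=\sum_{e=1}^d\|(b_ev)_\perp\|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $v$. This is the mean photon number of $v$ after its mean has been displaced to zero.

\subsection{Invariant states and Haar blocks}

\begin{lem}\label{lem:compress}
Let $k\ge n$, and let $\mathcal K$ be a separable Hilbert space on which $U(k)$ acts trivially. For every $U(k)$-invariant state $\rho$ on $\mathcal K\otimes\Gamma(\C^n\otimes\C^k)$ there is a state $\omega$ on $\mathcal K\otimes\Gamma(\C^n\otimes\C^n)$ such that
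\[
\rho=\E\;\Gamma(I_n\otimes V)\,\omega\,\Gamma(I_n\otimes V)^\dagger,
\]
where $V:\C^n\to\C^k$ is a Haar random isometry.
\end{lem}

\begin{proof}
By \eqref{eq:howe} and Schur's lemma, $\rho=\bigoplus_\lambda\rho_\lambda\otimes I/\dim S_\lambda(\C^k)$, with $\rho_\lambda\ge0$ on $\mathcal K\otimes S_\lambda(\C^n)$. Each $\lambda$ has at most $n$ rows, so we can choose a unit vector $y_\lambda\in S_\lambda(\C^n)\subset S_\lambda(\C^k)$. Put $\omega=\bigoplus_\lambda\rho_\lambda\otimes\proj{y_\lambda}$. By Schur's lemma, the average of $\omega$ over $U(k)$ is $\rho$.
\end{proof}

The next lemma is proved in Appendix~\ref{app:haar}.

\begin{lem}\label{lem:haar}
Let $B$ be the upper left $m\times n$ block of a Haar random $k\times k$ unitary, where $k\ge100(m+n)$.
\begin{enumerate}
\item $\theta(B)\le\sqrt2\,m/k$.
\item If $t\ge50(m+n)/k$, then $\PP(\|B\|^2>t)\le 2.5/(kt)$.
\item If $G$ is an $m\times n$ standard complex Gaussian matrix, then the total variation distance between the laws of $B$ and $G/\sqrt k$ is at most $3mn/(2k)$.
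\end{enumerate}
\end{lem}

\section{Main results}

We first bound the expectation of an observable after uniform loss. The bound is its expectation in a pure state that pays a penalty for not being coherent.

\begin{lem}\label{lem:argmax}
Let $H$ be a bounded self-adjoint operator on $\Gamma(\C^d)$, let $r\ge1$ be an integer, and let $K>0$. For every state $\omega$,
\[
\Tr H\,\cL_{I/\sqrt{2r}}(\omega)\le\sup_v\big(\langle v,Hv\rangle-K\Delta(v)\big)+\frac{Kd}{r^2},
\]
where $v$ ranges over the unit vectors of $\Dom N$.
\end{lem}

\begin{proof}
By density, we may assume that $\omega$ has finite mean photon number.

\emph{Step 1: an eigenvalue problem.} Take $r+1$ copies of $\Gamma(\C^d)$, numbered $0,\dots,r$. Write $a_e$ for the annihilation operators of copy $0$, and $b_{j,e}$ for those of copy $j\ge1$. Let $\mathcal S$ be the subspace that is symmetric in the copies $1,\dots,r$. Put
\[
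c_{j,e}=b_{j,e}-r^{-1/2}a_e,\qquad Q=\frac1r\sum_{j,e}c_{j,e}^\dagger c_{j,e},\qquad
H_\epsilon=\frac1r\sum_{j=1}^rH_j-2KQ-\epsilon N_{\rm tot},
\]
where $\epsilon>0$ and $H_j$ is $H$ acting on copy $j$. The operator $2KQ+\epsilon N_{\rm tot}$ is the quadratic Hamiltonian of a positive definite one-particle matrix. It is therefore self-adjoint on $\Dom N_{\rm tot}$ and has compact resolvent. Hence $H_\epsilon$ has a largest eigenvalue $\lambda$ on $\mathcal S$, with an eigenvector $\psi\in\mathcal S\cap\Dom N_{\rm tot}$.

Apply to $\omega$ the second quantization of the isometry
\[
z\mapsto\big(z/\sqrt2,\ z/\sqrt{2r},\dots,z/\sqrt{2r}\big).
\]
The resulting state is supported in $\mathcal S$ and is annihilated by every $c_{j,e}$. Its marginal on each copy $j\ge1$ is $\cL_{I/\sqrt{2r}}(\omega)$. Thus
\begin{equation}\label{eq:lambda-lower}
\lambda\ge\Tr H\,\cL_{I/\sqrt{2r}}(\omega)-\epsilon\Tr N\omega .
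\end{equation}

\emph{Step 2: the argmax.} Maximize $|\langle\,\ket\alpha\otimes v^{\otimes r},\psi\rangle|$ over $\alpha\in\C^d$ and $\|v\|\le1$. Approximating $\psi$ by finite sums of product vectors shows two things. This function is continuous when the unit ball has its weak topology, and it tends to zero uniformly in $v$ as $|\alpha|\to\infty$. So the maximum is attained. It is positive, since these vectors span a dense subspace of $\mathcal S$, and so $\|v\|=1$ at a maximizer. Fix a maximizer $(\alpha,v)$, put $\chi=\ket\alpha\otimes v^{\otimes r}$, and rescale $\psi$ so that $\langle\chi,\psi\rangle=1$.

For $z\in\C^d$ let $\varphi_z=\sum_ez_e(a_e-\alpha_e)^\dagger\ket\alpha$. For $w\in\Gamma(\C^d)$ define
\[
\Theta(z,w)=\langle\varphi_z\otimes w\otimes v^{\otimes(r-1)},\psi\rangle .
\]
Let $w\perp v$, and consider the entire function
\[
F(t)=\big\langle W(\alpha)e(\bar tz)\otimes(v+\bar tw)^{\otimes r},\psi\big\rangle=1+F_1t+F_2t^2+\cdots .
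\]
Maximality gives $|F(t)|\le e^{|t|^2|z|^2/2}(1+|t|^2\|w\|^2)^{r/2}$. Letting $t\to0$ in every direction, we obtain
\[
F_1=0,\qquad |F_2|\le\tfrac12\big(|z|^2+r\|w\|^2\big).
\]
The cases $w=0$ and $z=0$ of the first relation give
\begin{equation}\label{eq:first}
\Theta(z,v)=0,\qquad \langle\,\ket\alpha\otimes y\otimes v^{\otimes(r-1)},\psi\rangle=\langle y,v\rangle\quad\text{for all }y\in\Gamma(\C^d).
\end{equation}
The second identity exhibits $v$ as a partial inner product of $\psi$, so $v\in\Dom N$.

The part of $F_2$ that is odd in $z$ is $r\Theta(z,w)$. Hence $r|\Theta(z,w)|\le\frac12(|z|^2+r\|w\|^2)$. Optimizing the scale of $z$ and using $\Theta(z,v)=0$, we get
\begin{equation}\label{eq:second}
|\Theta(z,y)|\le r^{-1/2}|z|\,\|y_\perp\|\quad\text{for all }y\in\Gamma(\C^d).
\end{equation}

\emph{Step 3: the eigenvalue equation.} Since $\chi\in\Dom N_{\rm tot}$, we have $\lambda=\langle H_\epsilon\chi,\psi\rangle$. We evaluate its three terms. By \eqref{eq:first}, the first is $\langle v,Hv\rangle$. Since $N\ket\alpha=|\alpha|^2\ket\alpha+\varphi_\alpha$, the same identities give
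\[
\langle N_{\rm tot}\chi,\psi\rangle=|\alpha|^2+r\langle v,Nv\rangle\ge0 .
\]
For the remaining term put $\tilde b_e=b_e-r^{-1/2}\alpha_e$, so that $c_{j,e}=\tilde b_{j,e}-r^{-1/2}(a_e-\alpha_e)$. The operator $a_e-\alpha_e$ annihilates $\ket\alpha$. Therefore, with $\mathbf e_e$ the standard basis vectors,
\[
\langle Q\chi,\psi\rangle=\sum_e\|\tilde b_ev\|^2-r^{-1/2}\sum_e\Theta(\mathbf e_e,\tilde b_ev).
\]
Now $(\tilde b_ev)_\perp=(b_ev)_\perp$. So \eqref{eq:Delta}, \eqref{eq:second} and the Cauchy--Schwarz inequality yield
\[
2\Real\langle Q\chi,\psi\rangle\ge2\Delta(v)-\frac{2\sqrt{d\,\Delta(v)}}{r}\ge\Delta(v)-\frac d{r^2}.
\]
Thus $\lambda\le\langle v,Hv\rangle-K\Delta(v)+Kd/r^2$. Combine this with \eqref{eq:lambda-lower} and let $\epsilon\to0$.
\end{proof}

The next lemma shows that an observable measured behind a random interferometer depends only weakly on $\Delta(v)$. It is essential that the coefficient of $\sqrt\Delta$ is $\theta$ and not $\sqrt\theta$.

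\begin{lem}\label{lem:test}
Let $T:\C^d\to\C^{d'}$ be a random contraction with $\theta(T)\le\theta$, and let $0\le M\le I$. Let $v\in\Dom N$ be a unit vector, and put $\alpha_e=\langle v,b_ev\rangle$ and $\Delta=\Delta(v)$. Then
\[
\E\Tr M\cL_T(\proj v)\le\E\bra{T\alpha}M\ket{T\alpha}+\theta\big(3\Delta+\sqrt\Delta\big).
\]
\end{lem}

\begin{proof}
Put $v'=W(-\alpha)v$, which has mean zero and mean photon number $\Delta$. Put $M_T=W(T\alpha)^\dagger MW(T\alpha)$ and $\sigma=\cL_T(\proj{v'})$. We must bound the expectation of $\Tr M_T\sigma-\bra0M_T\ket0$.

Let $P=I-\proj0$ and $\bar n=\Tr N\sigma$. Then $\Tr P\sigma\le\bar n$ and $\E\bar n\le\theta\Delta$. The vector $w=PM_T\ket0$ has norm at most $1/2$, since $0\le M_T\le I$. Write $w=w_1+w_2$, where $w_1$ has one photon and $w_2$ has at least two. Splitting $M_T$ into blocks with respect to $P$ gives
\begin{equation}\label{eq:blocks}
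\Tr M_T\sigma-\bra0M_T\ket0\le\bar n+2|\bra{w_1}\sigma\ket0|+2|\bra{w_2}\sigma\ket0| .
\end{equation}

\emph{One photon.} Write $w_1=b^\dagger\ket0$, where $b$ is a linear combination of annihilation operators with $b^\dagger b\le N/4$. The state $\sigma$ has mean zero, so
\[
\bra{w_1}\sigma\ket0=\Tr\sigma(I-P)b=-\Tr\sigma Pb .
\]
By the Cauchy--Schwarz inequality,
\[
2|\bra{w_1}\sigma\ket0|\le2(\Tr\sigma P)^{1/2}(\Tr\sigma b^\dagger b)^{1/2}\le\bar n .
\]

\emph{At least two photons.} Let $\xi=\Gamma(\widehat T)v'$. Let $N_{\rm o}$ and $N_{\rm e}$ count the photons of the output and of the environment. Taking partial inner products on the output, put $\xi_0=\bra0\xi\rangle$ and $\xi_2=\bra{w_2}\xi\rangle$. Then
\[
|\bra{w_2}\sigma\ket0|=|\langle\xi_0,\xi_2\rangle|\le\|(1+N_{\rm e})^{1/2}\xi_0\|\,\|(1+N_{\rm e})^{-1/2}\xi_2\|\le\tfrac12\sqrt{(1+\Delta)\,q},
\]
where $q=\langle\xi,1_{\{N_{\rm o}\ge2\}}(1+N_{\rm e})^{-1}\xi\rangle$.

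For integers $j\ge2$ and $i\ge0$ we have $i+j-1\le(j-1)(1+i)$, and hence
\[
\frac1{1+i}\le\frac{j(j-1)}{2(i+j-1)} .
\]
Let $v'_L$ be the $L$-photon component of $v'$, viewed as a symmetric tensor. Its contribution to $\langle\xi,N_{\rm o}(N_{\rm o}-1)\xi\rangle$ is
\[
L(L-1)\,\langle v'_L,(T^\dagger T\otimes T^\dagger T\otimes I)v'_L\rangle .
\]
Since $N_{\rm o}+N_{\rm e}=L$ on this component, we obtain
\[
\E q\le\sum_{L\ge2}\frac{L(L-1)\theta^2}{2(L-1)}\|v'_L\|^2\le\frac{\theta^2\Delta}2 .
\]
Therefore $2\,\E|\bra{w_2}\sigma\ket0|\le\theta\sqrt{\Delta(1+\Delta)}\le\theta(\sqrt\Delta+\Delta)$. Inserting both estimates in \eqref{eq:blocks} proves the lemma.
\end{proof}

\begin{framed}
\begin{thm}\label{thm:loss}
Let $T:\C^d\to\C^{d'}$ be a random contraction with $\theta(T)\le\theta$, where $\theta>0$, and let $r\ge1$ be an integer. For every state $\omega$ and every $0\le M\le I$,
\[
\E\Tr M\cL_T(\omega)\le\sup_{\alpha\in\C^d}\E\bra{T\alpha}M\ket{T\alpha}+2\theta\sqrt d+\frac{6\theta d}r+2\,\PP\Big(\|T\|^2>\frac1{2r}\Big).
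\]
\end{thm}
\end{framed}

\begin{proof}
Replace $T$ by $0$ on the event $\|T\|^2>1/(2r)$. This does not increase $\theta(T)$. It changes each of the two expectations in the statement by at most the probability of that event. We may thus assume that $T'=\sqrt{2r}\,T$ is a contraction, with $\theta(T')\le\theta':=2r\theta$.

Put $H=\E\,\cL_{T'}^*(M)$ and $h=\sup_\alpha\E\bra{T\alpha}M\ket{T\alpha}$. The left side of the claim equals $\Tr H\cL_{I/\sqrt{2r}}(\omega)$. Replacing $T$ by $T'$ does not change $h$. By Lemma~\ref{lem:test}, for every $s>0$,
\[
\langle v,Hv\rangle-(3\theta'+s)\Delta(v)\le h+\theta'\sqrt{\Delta(v)}-s\Delta(v)\le h+\frac{\theta'^2}{4s}.
\]
Apply Lemma~\ref{lem:argmax} with $K=3\theta'+s$ and $s=\theta'r/(2\sqrt d)$. The resulting error is
\[
\frac{\theta'^2}{4s}+\frac{(3\theta'+s)d}{r^2}=\frac{\theta'\sqrt d}r+\frac{3\theta'd}{r^2}=2\theta\sqrt d+\frac{6\theta d}r .\qedhere
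\]
\end{proof}

We now prove the three parts of Theorem~\ref{thm:main}. Throughout, $\delta=mn/k$.

\begin{thm}\label{thm:upper}
For all $n\ge1$ and $1\le m\le k$, we have $\varepsilon(n,m,k)\le1700\,\delta\,(1+n^2/k)$.
\end{thm}

\begin{proof}
We may assume $\delta<1/200$, since otherwise the bound exceeds one. Then $k>200mn\ge100(m+n)$. Let $\rho$ be $U(k)$-invariant. By Lemma~\ref{lem:compress},
\[
\rho^{(m)}=\E\,\cL_{I_n\otimes B}(\omega)
\]
for a state $\omega$ of $d=n^2$ modes, where $B$ is as in Lemma~\ref{lem:haar}. Apply Theorem~\ref{thm:loss} with
\[
T=I_n\otimes B,\qquad\theta=\frac{\sqrt2\,m}k,\qquad r=\min\Big\{n,\Big\lfloor\frac k{100(m+n)}\Big\rfloor\Big\}.
\]
We have $1/r\le1/n+200(m+n)/k$. The number $t=1/(2r)$ is at least $50(m+n)/k$ and at least $1/(2n)$. By Lemma~\ref{lem:haar}, the three error terms satisfy
\[
2\theta\sqrt d=2\sqrt2\,\delta,\qquad
\frac{6\theta d}r\le6\sqrt2\,\delta+1200\sqrt2\,\delta\Big(\delta+\frac{n^2}k\Big),\qquad
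2\,\PP(\|T\|^2>t)\le\frac{10n}k\le10\delta .
\]

It remains to consider a coherent input with $n\times n$ label $X$. Its averaged output is $\E\,\proj{XB^T}$. By Lemma~\ref{lem:haar}(3), this is within trace distance $3\delta/2$ of $\E\,\proj{XG^T/\sqrt k}$. The $m$ columns of $XG^T$ are independent and identically distributed. By \eqref{eq:pfun}, the latter state is therefore $\tau_\Lambda^{\otimes m}$ for some $\Lambda$.

Adding the errors, we find for every $0\le M\le I$ that
\[
\Tr M\rho^{(m)}\le\sup_\Lambda\Tr M\tau_\Lambda^{\otimes m}+23\,\delta+1700\,\delta\Big(\delta+\frac{n^2}k\Big).
\]
Since $\delta<1/200$, the claim follows from \eqref{eq:dual}.
\end{proof}

\begin{thm}\label{thm:lower}
If $4mn\le k$, then $\varepsilon(n,m,k)\ge\delta/405$. For all $n\ge1$ and $1\le m\le k$, we have $\varepsilon(n,m,k)\ge\min\{1,\delta\}/3240$.
\end{thm}

\begin{proof}
Suppose first that $4mn\le k$. Let $\Pi_j$ project onto the summand of $\Gamma(\C^n\otimes\C^m)$ in \eqref{eq:howe} whose diagram is one row of length $j$. Its rank is
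\[
d_j=\binom{n+j-1}j\binom{m+j-1}j .
\]
Thus $d_0=1$, $d_1=mn$ and $d_2\ge(mn)^2/4$.

\emph{A witness.} For $t>0$ put
\[
Y=\Pi_0-\frac2{td_1}\Pi_1+\frac1{t^2d_2}\Pi_2 .
\]
Let $z$ be a uniformly random unit vector in $\C^n$. The average of $\proj z^{\otimes j}$ is the normalized projection onto the symmetric tensors. Hence
\[
\Tr\Pi_j\tau_\Lambda^{\otimes m}=d_j\det(I-\Lambda)^m\,\E\langle z,\Lambda z\rangle^j .
\]
It follows that
\begin{equation}\label{eq:witness}
\Tr Y\tau_\Lambda^{\otimes m}=\det(I-\Lambda)^m\,\E\big(1-\langle z,\Lambda z\rangle/t\big)^2\ge0 .
\end{equation}

\emph{An invariant state.} Put $\ell=\lfloor k/(2mn)\rfloor$, so that $\ell\ge2$ and $k/(3mn)\le\ell\le k/(2mn)$. Let $\lambda$ be the rectangle with $n$ rows of length $\ell$. Let $\rho$ be the normalized projection onto $S_\lambda(\C^n)\otimes S_\lambda(\C^k)$.

Restrict $S_\lambda(\C^k)$ to $U(m)\times U(k-m)$. By Pieri's rule \cite{FH}, for $j\le\ell$ the one-row representation $S_{(j)}(\C^m)$ occurs only with $S_{\nu_j}(\C^{k-m})$, and with multiplicity one. Here $\nu_j$ is $\lambda$ with $j$ boxes removed from its last row. Consequently
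\[
p_j:=\Tr\Pi_j\rho^{(m)}=\binom{m+j-1}j\frac{\dim S_{\nu_j}(\C^{k-m})}{\dim S_\lambda(\C^k)} .
\]
In Weyl's dimension formula, the only factors that depend on $j$ are those involving row $n$. Their product is
\[
\prod_{s=1}^{n-1}(j+s)\prod_{s=1}^{k-m-n}(\ell-j+s).
\]
With $\kappa=k-m-n+\ell$, this gives
\[
p_1=p_0d_1\frac\ell\kappa,\qquad p_2=p_0d_2\frac{\ell(\ell-1)}{\kappa(\kappa-1)} .
\]
The hook-content formula gives
\[
p_0=\prod_{i=1}^n\prod_{j=1}^\ell\Big(1-\frac m{k+j-i}\Big)\ge1-\frac{4mn\ell}{3k}\ge\frac13 .
\]

Choose $t=\ell/\kappa$. Since $\kappa-\ell\ge k/2$ and $\kappa\le3k/2$,
\begin{equation}\label{eq:violation}
\Tr Y\rho^{(m)}=-p_0\,\frac{\kappa-\ell}{\ell(\kappa-1)}\le-\frac1{9\ell}\le-\frac{2\delta}9 .
\end{equation}
Also $mnt\ge2/9$, so $-9I\le Y\le81I$. By \eqref{eq:witness} and \eqref{eq:violation},
\[
\dist(\rho^{(m)},\cP_{n,m})\ge\frac{2\delta}{9\cdot90}=\frac\delta{405}.
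\]

\emph{The remaining parameters.} The error $\varepsilon$ is nondecreasing in $m$, by taking partial traces. It is nondecreasing in $n$, since we may append vacuum modes, and marginals of PUN states are PUN by \eqref{eq:pfun}. It is nonincreasing in $k$, since marginals of invariant states are invariant.

Suppose $4\le k<4mn$. Move from $(1,1)$ to $(m,n)$ by increasing one coordinate by one at a time. Each step at most doubles the product, so we meet a pair with $k/8<m'n'\le k/4$. Then $\varepsilon(n,m,k)\ge\varepsilon(n',m',k)\ge1/3240$. Finally, if $k\le3$, then $\varepsilon(n,m,k)\ge\varepsilon(1,1,4)\ge1/1620$.
\end{proof}

\begin{thm}\label{thm:displaced}
There is a universal constant $C$ such that $\varepsilon_0(n,m,k)\le C\delta(1+n^2/k)$ for all $n\ge1$ and $1\le m\le k$.
\end{thm}

\begin{proof}
We may assume $\delta<1/500$. Then $k':=k-1\ge200(m+n)$. Decompose $\C^k=\C\one_k\oplus\one_k^\perp$, so that $U_0(k)$ acts as $U(k')$ on the second summand. Apply Lemma~\ref{lem:compress} with $\mathcal K=\Gamma(\C^n\otimes\C\one_k)$. We obtain a state $\omega$ of $d=n(n+1)$ modes.

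The projection $\C^k\to\C^m$ onto the first $m$ coordinates sends $\one_k/\sqrt k$ to $\one_m/\sqrt k$. By polar decomposition, its restriction to $\one_k^\perp$ is a coisometry followed by $R=(I_m-\one_m\one_m^\dagger/k)^{1/2}$. Therefore
\[
\rho^{(m)}=\E\,\cL_{I_n\otimes B_0}(\omega),\qquad B_0=\big[\,\one_m/\sqrt k\ \ \ RB\,\big],
\]
where $B$ is an $m\times n$ block of a Haar unitary of size $k'$.

Since $\|R\|\le1$, we have $B_0^\dagger B_0\le2\big((m/k)\oplus B^\dagger B\big)$. Lemma~\ref{lem:haar}(1) then gives $\theta(B_0)\le\sqrt8\,m/k'$. Choose
\[
r=\min\{n,\lfloor k'/(200(m+n))\rfloor\}.
\]
Then $m/k\le1/(4r)$, and Lemma~\ref{lem:haar}(2) gives
\[
\PP\big(\|B_0\|^2>1/(2r)\big)\le\PP\big(\|B\|^2>1/(4r)\big)\le10n/k' .
\]
As in Theorem~\ref{thm:upper}, the error terms of Theorem~\ref{thm:loss} add up to $O(\delta(1+n^2/k))$.

A coherent input with label $[\,x\ \ X\,]$ has output label $x\one_m^T/\sqrt k+X(RB)^T$. Replacing $B$ by $G/\sqrt{k'}$ costs $O(\delta)$ in total variation. The relative entropy of the law of $RG$ with respect to that of $G$ is
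\[
n\big(-m/k-\log(1-m/k)\big)\le nm^2/k^2 .
\]
By Pinsker's inequality, replacing $RG$ by $G$ costs at most a further $\delta$. The output columns are now independent copies of $x/\sqrt k+Xg/\sqrt{k'}$. So the output is the $m$th tensor power of a displaced PUN state, and \eqref{eq:dual} completes the proof.
\end{proof}

Letting $k\to\infty$ gives exact characterizations.

\begin{cor}\label{cor:exact}
Let $\sigma$ be an arbitrary $n$-mode state.
\begin{enumerate}
\item $\sigma$ is a mixture of PUN Gaussian states if and only if $\sigma\in\mathcal E_k$ for all $k$.
\item $\sigma$ is a PUN Gaussian state if and only if $\sigma^{\otimes k}$ is $U(k)$-invariant for all $k$. It is a displaced PUN Gaussian state if and only if $\sigma^{\otimes k}$ is $U_0(k)$-invariant for all $k$.
\item If $\sigma$ is Gaussian, the last condition holds if and only if its covariance matrix commutes with $J$.
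\end{enumerate}
\end{cor}

\begin{proof}
The forward implications in (1) and (2) follow from \eqref{eq:pfun} and the unitary invariance of Gaussian matrices.

For the converses, we first show that $\cP_{n,m}$ and $\cP^0_{n,m}$ are closed. Put $\tau_{\mu,X}=\E\proj{\mu+Xg}$, which is trace-norm continuous in $(\mu,X)$. For $0<s<1$, the function
\[
\Tr s^N\tau_{\mu,X}=\E\,e^{-(1-s)|\mu+Xg|^2}
\]
is at most one and vanishes as $|\mu|+\|X\|\to\infty$. On the other hand, $\Tr s^N\sigma'\to1$ as $s\to1$ for every state $\sigma'$. Hence the mixing measures of a trace-norm convergent sequence are tight. A weak limit point of these measures represents the limit state.

Statement (1) now follows from Theorem~\ref{thm:upper}. In (2), Theorem~\ref{thm:upper} or~\ref{thm:displaced} gives $\sigma^{\otimes2}=\int\tau^{\otimes2}d\nu(\tau)$. For every bounded self-adjoint $M$, the variable $\Tr M\tau$ then has mean $\Tr M\sigma$ and variance zero. Using a countable separating family of such $M$, we get $\tau=\sigma$ almost surely.

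For (3), the covariance matrix commutes with $J$ exactly when the covariance operator is complex linear. In that case the characteristic function of $\sigma^{\otimes k}$, at an $n\times k$ matrix $Z$, depends only on $Z\one_k$ and $ZZ^\dagger$. Both are invariant under $U_0(k)$. Conversely, the covariance operator of $\tau_{\mu,X}$ is complex linear.
\end{proof}

\begin{rmk}
Parts (2) and (3) recover the covariance criterion of \cite{JMG}. We do not claim the qualitative statements as new. Part (1) also follows from \cite{Lev}, and part (2) is a variant of known characterizations of Gaussian states by beam splitters \cite{Cuesta,Girardi}. The contribution of this paper is the finite-$k$ estimate in Theorem~\ref{thm:main}.
\end{rmk}

\begin{rmk}
For $m<n$ and $mn<k<n^2$, the bounds of Theorem~\ref{thm:main} differ by a factor of order at most $n^2/k$. The extra term comes from $6\theta d/r$ in Theorem~\ref{thm:loss}, where $r$ is limited by the operator norm of the Haar block. We do not know whether this term can be removed. In particular, the number of copies needed for a small constant error at $m=1$ is only shown to lie between $\Omega(n)$ and $O(n^{3/2})$. The earlier upper bound was $O(n^2)$.
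\end{rmk}

\appendix

\section{Blocks of Haar unitary matrices}\label{app:haar}

We prove Lemma~\ref{lem:haar}. The Gaussian approximation of Haar blocks has been studied extensively \cite{DEL,JM,Stewart,SMG,Zhao}. Like several of these works, we use relative entropy. We give the computation because we need a bound that is linear in $mn/k$ for blocks of every shape.

\begin{proof}
(1) The matrix $B^\dagger B$ is a compression of a Haar random projection $P$ of rank $m$ in $\C^k$. By Schur's lemma, $\E\,P\otimes P$ equals $\frac{m(m+1)}{k(k+1)}$ on symmetric tensors and $\frac{m(m-1)}{k(k-1)}$ on antisymmetric tensors. Both numbers are at most $2m^2/k^2$.

(2) Take $\frac14$-nets of the unit spheres of $\C^m$ and $\C^n$, with at most $81^m$ and $81^n$ points. Then $\|B\|\le2\max|\langle x,By\rangle|$, where $x$ and $y$ range over the nets \cite[Chapter~4]{Ver}. For fixed unit vectors and $0\le s\le1$, we have $\PP(|\langle x,By\rangle|^2>s)=(1-s)^{k-1}$. Since $\log81<4.4$, $k\ge200$ and $m+n\le kt/50$,
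\[
\PP(\|B\|^2>t)\le81^{m+n}e^{-(k-1)t/4}\le e^{-0.15\,kt}\le\frac{2.5}{kt}.
\]

(3) By transposition we may assume $m\le n$. The matrix $B$ has a density proportional to $\det(I-B^\dagger B)^{k-m-n}$ on $\{\|B\|<1\}$ \cite{Collins}. Hua's integral \cite[Theorem~2.2.1]{Hua} states that, for $s>-1$,
\[
\int_{\|B\|<1}\det(I-B^\dagger B)^s\,dB=\pi^{mn}\prod_{i=1}^m\prod_{j=1}^n(s+i+j-1)^{-1}.
\]
Put $u_{ij}=(i+j-1)/k$ and $\beta=(m+n)/k\le1/2$. Take $s=k-m-n$ and reverse the order of both indices. The normalizing constant of the density is then $\pi^{-mn}\prod_{i,j}k(1-u_{ij})$. Differentiating Hua's integral in $s$ gives
\[
\E\log\det(I-B^\dagger B)=-\sum_{i,j}\frac1{k(1-u_{ij})} .
\]
Also $\E\Tr B^\dagger B=mn/k$. The relative entropy of the law of $B$ with respect to that of $G/\sqrt k$ is therefore
\[
D=\sum_{i,j}\Big(\log(1-u_{ij})+1-\frac{1-\beta}{1-u_{ij}}\Big)=\sum_{i,j}f'(u_{ij}),\qquad f(u)=-(\beta-u)\log(1-u).
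\]
On $[0,\beta]$ we have $|f'''(u)|=(1-u)^{-2}+2(1-\beta)(1-u)^{-3}\le12$. Apply the midpoint rule with step $1/k$ to the sum over $j$, and put $t_i=(i-\frac12)/k$. After reindexing the upper endpoints, we get
\[
D\le k\sum_{i=1}^m\big(f(\beta-t_i)-f(t_i)\big)+\frac{mn}{2k^2}.
\]
Write $f(u)=u(\beta-u)\phi(u)$ with $\phi(u)=-u^{-1}\log(1-u)$. The power series of $\phi$ shows that $0\le\phi'\le2$ on $[0,\frac12]$. Hence
\[
f(\beta-t_i)-f(t_i)=t_i(\beta-t_i)\big(\phi(\beta-t_i)-\phi(t_i)\big)\le2t_i\beta^2 .
\]
Since $k\sum_it_i=m^2/2$ and $\beta\le2n/k$, we conclude that
\[
D\le m^2\beta^2+\frac{mn}{2k^2}\le\frac92\Big(\frac{mn}k\Big)^2 .
\]
Pinsker's inequality bounds the total variation distance by $\sqrt{D/2}\le3mn/(2k)$.
\end{proof}

\end{document}
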